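\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\III}{\mathrm{III}}

\title{Equivalence of $f(Q)$ and $f(T)$ gravity without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when $f(Q)$ and $f(T)$ gravity have identical field equations, without assuming any symmetry of the metric or the connection. The answer is controlled by the second fundamental form $B$ which the flat connection induces on the non-null level sets of $Q$ or $T$. For $B=0$ and analytic fields, every $f(Q)$ geometry that obeys the connection equation for all $f$ has a local $f(T)$ counterpart. The converse holds on an open dense set, but not everywhere. This common sector includes all homogeneous cosmologies, the closed Friedmann universe among them, the McVittie and Stephani spacetimes, and vacuum solutions depending on free functions of three variables. For non-degenerate $B$, an $f(T)$ counterpart exists exactly when the third fundamental form has a prescribed constant curvature. We use these criteria to establish the equivalence for spherically symmetric cosmologies with a regular centre, and to exhibit an exact vacuum solution for which it fails.
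\end{abstract}

\tableofcontents

\section{Introduction}

General Relativity can be formulated with a flat connection in place of the Levi-Civita one. If this connection is metric-compatible, the Lagrangian is the torsion scalar $T$. If it is torsion-free, the Lagrangian is the non-metricity scalar $Q$. The non-linear extensions $f(T)$ and $f(Q)$~\cite{FF,BHK} are widely used in cosmology, although their viability is in doubt~\cite{Gomes}. In these theories the connection is a physical field. It is described by six Lorentz parameters in the first case and by four coincident gauge coordinates in the second, so there is no evident reason for the two theories to share solutions.

Nevertheless, their field equations agree on several backgrounds. This happens for one branch of spatially flat Friedmann--Lema\^{i}tre--Robertson--Walker (FLRW) cosmology~\cite{DHK}, and for two static spherically symmetric branches~\cite{DFHK}. Jensko~\cite{Jensko} required the $f(Q)$ connection equation to hold for all $f$ at once, and found that the open FLRW equations then also become those of $f(T)$ gravity. He proposed that this reflects a more general equivalence. Closed universes, other spacetimes and perturbations were left as open problems.

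Wu et al.~\cite{Wu} later formulated the matching of the field equations as a general problem and studied it for symmetric connections. They found no counterpart for the complex static tetrad of~\cite{complex}. Recently, Berrabah~\cite{Berrabah} showed that the flat FLRW equations of $f(Q)$ gravity also arise from connections which do not share the symmetries of the metric. All of these studies begin by fixing a highly symmetric metric.

In this work we treat arbitrary spacetimes. Both sets of field equations are decomposed along the level sets of the scalar, which we regard as hypersurfaces in the sense of affine differential geometry~\cite{NS}. The connection then enters through one symmetric tensor $B$, whose role resembles that of the reference term of Brown and York~\cite{BY}. This gives a necessary and sufficient condition for equivalence. It also shows that the two cosmological equivalences of~\cite{Jensko} have different origins. The flat one has $B=0$ and extends to a sector with no symmetry at all. The open one has $\det B\neq0$ and depends on a curvature condition which can fail.

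Section~\ref{sec:tele} sets out the two theories. The general criterion is derived in Section~\ref{sec:level}. Section~\ref{sec:zero} constructs the tetrad and the coincident gauge coordinates for $B=0$ and describes the resulting solutions. Section~\ref{sec:nonzero} treats $B\neq0$, spherical symmetry and tensor perturbations, and we conclude in Section~\ref{sec:conc}. The longer calculations are in the appendices.

\section{Teleparallel gravity}\label{sec:tele}

\subsection{Field equations}

We use the conventions of~\cite{Jensko}, with mostly plus signature and $Q=T=6H^2$ on the flat Cartesian FLRW branch. Let $\nabla$ be the Levi-Civita connection, let $\bar\nabla$ be a second connection, and put $L(U,V)=\bar\nabla_UV-\nabla_UV$. The traces of $L$ are $L_\nu=L^\lambda{}_{\lambda\nu}$ and $\tilde L^\lambda=g^{\mu\nu}L^\lambda{}_{\mu\nu}$. In any dimension, the two Ricci scalars are related by
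\begin{equation}\label{ricci}
\bar R=R+X+\nabla_\lambda(\tilde L^\lambda-L^\lambda)\,,\qquad
X:=g^{\mu\nu}\big(L_\sigma L^\sigma{}_{\mu\nu}-L^\lambda{}_{\mu\sigma}L^\sigma{}_{\lambda\nu}\big)\,.
\end{equation}
An \emph{$f(Q)$ geometry} is a metric with a flat torsion-free connection, and then $X=Q$. An \emph{$f(T)$ geometry} is a metric with a flat metric-compatible connection, and then $X=T$.

The action $-\frac1{2\kappa}\int f(X)\sqrt{-g}\,d^4x$, with matter coupled only to the metric, gives the equations $\E_{\mu\nu}[f]=\kappa\mathcal T_{\mu\nu}$, where~\cite{Hohmann,Jensko}
\begin{align}
\E_{\mu\nu}[f]&=f'G_{\mu\nu}-\tfrac12(Xf'-f)g_{\mu\nu}+f''\,W_{\mu\nu}(dX)\,,\label{E}\\
W_{\mu\nu}(k)&=-k_\lambda L^\lambda{}_{\mu\nu}+k_\mu L_\nu-\tfrac12g_{\mu\nu}k_\lambda(L^\lambda-\tilde L^\lambda)\,.\label{W}
\end{align}
In $f(Q)$ gravity $W$ is to be symmetrised, and the connection equation is $\nabla^\mu\E_{\mu\nu}=0$. In $f(T)$ gravity $W$ is not symmetrised, and the connection equation is $\E_{[\mu\nu]}=0$.

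\subsection{Consistency and equivalence}

We call a geometry \emph{consistent} if its connection equation holds for every $f$. For $f(Q)$ gravity this is the off-shell condition of~\cite{Jensko}. We call an $f(Q)$ geometry and an $f(T)$ geometry \emph{partners} if they have the same metric and the same tensor $\E_{\mu\nu}[f]$ for every $f$. Partners therefore solve the two theories with the same matter.

The function $f$ can be chosen independently near two different arguments. Hence two geometries with the same metric are partners exactly when
\begin{equation}\label{match}
Q=T\,,\qquad W^{Q}_{\mu\nu}(dQ)=W^{T}_{\mu\nu}(dT)\,.
\end{equation}
In particular, if $Q=T$ and the field equations agree for one model with $f''\neq0$, they agree for all models. For constant $X$, Eq.~\eqref{E} is the Einstein equation with rescaled constants. We exclude this case and assume throughout that $dX$ is non-zero and non-null. Fields are smooth unless analyticity is stated.

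\section{Geometry of the level sets}\label{sec:level}

\subsection{Decomposition of the connection}

Consider a non-null foliation $t=\text{const}$ with induced metric $h$, Levi-Civita derivative $D$ and scalar curvature $R^{(3)}$. Its unit normal is $n_\mu=\eps N\partial_\mu t$, where $n^\mu n_\mu=\eps=\pm1$. For $U,V$ tangent to the leaves we write
\begin{align}
\nabla_UV&=D_UV-\eps K(U,V)\,n\,,& \nabla_Un&=KU\,,\\
\bar\nabla_UV&=\bar D_UV-\eps B(U,V)\,n\,,& \bar\nabla_Un&=SU+\tau(U)\,n\,.\label{GW}
\end{align}
Thus $K$ is the usual extrinsic curvature and $B$ is its analogue for the flat connection. Latin indices are tangential and are moved with $h$. We define
\begin{equation}
A=K-B\,,\quad C=\bar D-D\,,\quad C_i=C^j{}_{ji}\,,\quad \tilde C^i=h^{jk}C^i{}_{jk}\,,\quad J^i=\tilde C^i-C^i\,,
\end{equation}
together with $\sigma(P,P')=\tr P\,\tr P'-\tr(PP')$. Flatness of $\bar\nabla$ gives the Gauss equation for the curvature of $\bar D$,
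\begin{equation}\label{gauss}
\bar R^{(3)}(U,V)Y=\eps\big[B(V,Y)SU-B(U,Y)SV\big]\,.
\end{equation}
From the definitions we also have
\begin{equation}\label{Lsplit}
L(U,V)=C(U,V)+\eps A(U,V)n\,,\qquad L(U,n)=(S-K)U+\tau(U)n\,.
\end{equation}
We now evaluate $W=W(n)$ in each theory.

In an $f(Q)$ geometry, $L$ and $B$ are symmetric. Writing $L(n,n)=a_0n+Y_0$ with $Y_0$ tangential, we have $L_i=C_i+\tau_i$, $n\cdot L=\tr(S-K)+a_0$ and $n\cdot\tilde L=\tr A+a_0$. With $Z:=S-B$, Eq.~\eqref{W} becomes
\begin{equation}\label{WQ}
W_{nn}=\tfrac12\eps\tr Z\,,\qquad W_{ni}=\tfrac12\eps(C_i-\tau_i)\,,\qquad W_{ij}=h_{ij}\big(\tr A-\tfrac12\tr Z\big)-A_{ij}\,.
\end{equation}

In an $f(T)$ geometry, each map $L(U,\cdot)$ is antisymmetric and $B$ need not be symmetric. We have $h(SU,V)=B(U,V)$, $\tau=0$ and $\tilde L=-L$. Also $n\cdot L=-\tr A$ and $L_i=C_i+\eps n_\lambda L^\lambda{}_{ni}$. It follows that
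\begin{equation}\label{WT}
W_{nn}=W_{in}=0\,,\qquad W_{ni}=\eps C_i\,,\qquad W_{ij}=h_{ij}\tr A-A_{ij}\,.
\end{equation}
In this case flatness also gives the Codazzi equation
\begin{equation}\label{codazzi}
\bar D_U(SV)-\bar D_V(SU)-S[U,V]=0\,.
\end{equation}

\subsection{Constraint equations}

Now let the leaves be the level sets of $X$, so that $W(dX)=\eps\,n(X)W$. It is convenient to introduce
\begin{equation}\label{XB}
X_B:=-R^{(3)}-\eps\big[\sigma(K,K)-2\sigma(K,B)\big]\,.
\end{equation}

We begin with $f(T)$ gravity. By~\eqref{WT}, the geometry is consistent exactly when
\begin{equation}\label{consT}
B_{[ij]}=0\,,\qquad C_i=0\,.
\end{equation}
Appendix~\ref{app:scalar} shows that~\eqref{consT} implies $T=X_B$, for any foliation. Furthermore, for symmetric $B$ and metric $\bar D$, the trace of~\eqref{codazzi} reads
\begin{equation}\label{trcod}
D^j(B_{ij}-h_{ij}\tr B)+B_i{}^jC_j=0\,.
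\end{equation}

In $f(Q)$ gravity, the coefficients of $f''$ and $f'''$ in $\nabla^\mu\E_{\mu\nu}$ must vanish separately. The latter is proportional to $W_{n\nu}$, so~\eqref{WQ} gives
\begin{equation}\label{consA}
\tr S=\tr B\,,\qquad C_i=\tau_i\,.
\end{equation}
When this holds, the field equations take the same form as in a consistent $f(T)$ geometry,
\begin{equation}\label{common}
\E_{\mu\nu}=f'G_{\mu\nu}-\tfrac12(Xf'-f)g_{\mu\nu}+\eps f''n(X)\,(h_{\mu\nu}\tr A-A_{\mu\nu})\,.
\end{equation}
To take the divergence we use the Gauss--Codazzi relations $2G_{nn}=\sigma(K,K)-\eps R^{(3)}$ and $G_{ni}=D^j(K_{ij}-h_{ij}\tr K)$. For symmetric tangential $W$ we also have $\nabla^\mu W_{\mu i}=N^{-1}D^j(NW_{ij})$ and $n^\nu\nabla^\mu W_{\mu\nu}=-K^{ij}W_{ij}$. Since $Nn(X)$ is constant on each leaf, any function $X(t)$ inserted in~\eqref{common} gives
\begin{equation}\label{div}
\nabla^\mu\E_{\mu\nu}=f''\Big[\tfrac12(X_B-X)\partial_\nu X+\eps\,n(X)\,h_\nu{}^iD^j(B_{ij}-h_{ij}\tr B)\Big]\,.
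\end{equation}
An $f(Q)$ geometry is therefore consistent exactly when~\eqref{consA} holds together with
\begin{equation}\label{consB}
D^j(B_{ij}-h_{ij}\tr B)=0\,,\qquad Q=X_B\,.
\end{equation}
The last condition can be made explicit. Given~\eqref{consA}, Appendix~\ref{app:scalar} shows that
\begin{equation}\label{Qform}
Q=X_B-D_iJ^i+\tau_iJ^i-\eps\tr(ZS)\,.
\end{equation}

\subsection{Equivalence criterion}

Suppose that two geometries satisfy~\eqref{match}. The tensor $W^Q$ is symmetric, so~\eqref{consT} holds. Then $W^T$ is tangential, so~\eqref{consA} holds. The map $A\mapsto h\tr A-A$ is invertible, so the two tensors $B$ coincide. Finally,~\eqref{trcod} and $T=X_B$ give~\eqref{consB}. Conversely, two consistent geometries with the same metric, leaves and $B$ have $Q=T=X_B$, and both obey~\eqref{common}.

The search for an $f(T)$ partner can be carried out one leaf at a time. Suppose that the leaves carry a smooth family of metric connections $\bar D$ obeying~\eqref{gauss} and~\eqref{codazzi} with $S=B$ symmetric. Then~\eqref{GW}, with $\tau=0$, defines a flat metric connection on the spacetime tangent bundle restricted to each leaf. Choose a tetrad along a curve transverse to the leaves, and parallel transport it within them. Its Weitzenb\"ock connection induces the given $\bar D$ and $B$. We can summarise as follows.

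\begin{result}\label{R1}
Partners are always consistent. Two consistent geometries with the same metric are partners if and only if their scalars have the same level sets and these have the same tensor $B$. A consistent $f(Q)$ geometry has a local partner if and only if its leaves carry a smooth family of metric connections $\bar D$ with $C_i=0$ which obey~\eqref{gauss} and~\eqref{codazzi} with $S=B$.
\end{result}

The off-shell condition adopted in~\cite{Jensko} is thus necessary for equivalence. On the curved FLRW branch of that paper, $S$ and $B$ are isotropic with eigenvalues $s$ and $-k/(a^2s)$, where $s$ is the free connection function. Eq.~\eqref{consA} then reproduces the condition $a^2s^2+k=0$ found there.

\section{Vanishing second fundamental form $B=0$}\label{sec:zero}

In this section all fields are real-analytic. For $B=0$ the scalar of a consistent geometry is
\begin{equation}\label{X0}
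X_0=-R^{(3)}-\eps\,\sigma(K,K)=2\eps\big[G_{nn}-\sigma(K,K)\big]\,.
\end{equation}
We call a non-null foliation \emph{admissible} if $X_0$ is constant on its leaves and $dX_0\neq0$. Every consistent geometry with $B=0$ defines such a foliation. We now reverse this and construct both connections from the foliation.

\subsection{Construction of the tetrad}

Take a tetrad $(n,e_a)$, where $e_a$ is an orthonormal triad tangent to the leaves. Its Weitzenb\"ock connection has $\bar\nabla n=0$, so $B=0$, and $C_ie_a^i=-D_ie_a^i$. Eq.~\eqref{consT} therefore only requires the three vectors $e_a$ to be divergence-free on each leaf.

For a single analytic Riemannian three-metric, the local existence of such triads is due to Bryant~\cite{Bryant}. We need either signature and analytic dependence on $t$, so a direct proof is given in Appendix~\ref{app:triad}. The resulting geometry is consistent and has $T=X_0$.

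\subsection{Transformation to the coincident gauge}

Let $\xi^\mu$ be coincident gauge coordinates of an $f(Q)$ geometry with $B=0$. The leaves are totally geodesic, so they lie in hyperplanes $\ell_t(\xi)=0$, where each $\ell_t$ is an affine function. These hyperplanes need not be parallel, and this freedom is essential.

Let dots denote derivatives with respect to the label $t$ at fixed $\xi$, and put $w=\dot\ell_t(\xi)$. The constant covector $d\ell_t$ equals $-w\,dt$ on its leaf, so $w\neq0$. Define
\begin{equation}\label{chi}
\chi:=-\frac{\Box t}{g^{\mu\nu}\partial_\mu t\,\partial_\nu t}=N\,n(\ln N)-N\tr K\,,\qquad
e^\psi:=\frac{\mathrm{vol}_g}{|d^4\xi|}\,,\qquad \Phi:=\frac{w^2e^\psi}{N^2}\,.
\end{equation}
The function $\chi$ depends only on the metric and on $t$. It is constant on the leaves exactly when $t$ can be reparametrised to be harmonic.

The covector $\vartheta=N\,dt=-(N/w)\,d\ell_t$ satisfies $\vartheta(n)=1$. Differentiating it gives
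\begin{equation}
\tau_i=\partial_i\ln|w/N|\,,\qquad (\bar\nabla_n\vartheta)(n)=n\big(\ln(N/w^2)\big)+\frac{\ddot\ell_t}{wN}\,.
\end{equation}
Since $L_\mu=-\partial_\mu\psi$, we also have $C_i+\tau_i=-\partial_i\psi$ and $\tr S=\tr K-n(\psi)+(\bar\nabla_n\vartheta)(n)$. Combining these expressions,
\begin{equation}\label{hyper}
\tau_i-C_i=\partial_i\ln\Phi\,,\qquad N\tr S=\frac{\ddot\ell_t}{w}-\chi-N\,n(\ln\Phi)\,.
\end{equation}
Hence~\eqref{consA} says that $\Phi=\Phi(t)$ and $\chi=\ddot\ell_t/w-\dot\Phi/\Phi$.

This gives an obstruction. On a leaf, $\ddot\ell_t/w$ is a ratio of two affine functions, and such a ratio is either constant or has no critical points. The same must then be true of $\chi$.

We can solve~\eqref{hyper} in the following two cases, in terms of two unknown functions $y^1$ and $y^3$.
\begin{enumerate}
\item Suppose that $\chi$ is constant on the leaves. Reparametrise $t$ so that $\chi=0$, let $x^2$ be any leaf coordinate, and set
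\begin{equation}\label{xi1}
\xi=(t,\;y^1,\;x^2,\;y^3)\,,\qquad \ell_t=\xi^0-t\,.
\end{equation}
\item Suppose that $\chi$ has non-zero gradient along the leaves. Use $x^2=\chi$ as a leaf coordinate, and set
\begin{equation}\label{xi2}
\xi=\big((\tfrac12t^2\chi-t)y^1,\;(1-t\chi)y^1,\;\chi y^1,\;y^3\big)\,,\qquad \ell_t=\xi^0+t\xi^1+\tfrac12t^2\xi^2\,.
\end{equation}
Here $w=y^1$ and $\ddot\ell_t=\chi y^1$.
\end{enumerate}
In both cases $\ddot\ell_t/w=\chi$ and $|d^4\xi|=w^2|dt\,dy^1dx^2dy^3|$. Complete $(t,x^2)$ to a coordinate system by first choosing $x^3$ with $g^{33}\neq0$, and then choosing $x^1$ so that $\mathrm{vol}_g=N^2dt\,dx^1dx^2dx^3$. The conditions~\eqref{consA} and~\eqref{consB} are all met if
\begin{equation}\label{two}
\partial_1y^1\,\partial_3y^3-\partial_3y^1\,\partial_1y^3=1\,,\qquad Q=X_0\,,
\end{equation}
where the first equation sets $\Phi=1$. These are two equations for two functions, and Appendix~\ref{app:coords} shows that they always have a local solution. Together with Result~\ref{R1}, this proves our main statement.

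\begin{result}\label{R2}
Let an analytic spacetime have an analytic admissible foliation, and let $p$ be any point.
\begin{enumerate}
\item[(i)] Near $p$ there is a real, consistent $f(T)$ geometry with $B=0$ and $T=X_0$.
\item[(ii)] It has a real $f(Q)$ partner near $p$ if the leafwise gradient of $\chi$ is non-zero at $p$, or vanishes identically near $p$.
\item[(iii)] It has no partner near $p$ if $p$ is a critical point of $\chi$ on its leaf and $\chi$ is not locally constant on that leaf.
\end{enumerate}
Consequently, a consistent analytic $f(Q)$ geometry with $B=0$ has a partner near every point. A consistent analytic $f(T)$ geometry with $B=0$ has a partner near every point of an open dense set.
\end{result}

\subsection{Field equations and solutions}

The common equations are~\eqref{common} with $A=K$ and $X=X_0$. They involve only the metric and the foliation. Appendix~\ref{app:fol} shows that \emph{every} analytic metric has an admissible foliation near each point. The existence of partners with non-constant $Q=T$ therefore places no local restriction on the metric, away from a nowhere dense set. We now turn to solutions with specific matter.

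\subsubsection*{Homogeneous spacetimes}

If the leaves are orbits of an isometry group, both $X_0$ and $\chi$ are constant on them. Wherever $dX_0\neq0$, Result~\ref{R2} then applies to all Bianchi and Kantowski--Sachs metrics, diagonal or not, and to all static spherically symmetric metrics. The connections need not share the symmetry.

For FLRW metrics with any $k$, in cosmic time, we obtain
\begin{equation}\label{FLRW}
Q=T=6H^2-\frac{6k}{a^2}\,,\qquad 12H^2f'-f=2\kappa\rho\,,\qquad \dot\rho+3H(\rho+p)=0\,.
\end{equation}
For $k>0$ these are the equations of closed $f(T)$ cosmology~\cite{DHK}, for which no counterpart was found in~\cite{Jensko}. The partner is necessarily local. Indeed, $B=0$ makes $\bar D$ flat and torsion-free, and a global such connection would immerse $S^3$ in $\mathbb R^3$.

For a static metric $ds^2=-\alpha^2d\tilde t^2+d\zeta^2+r^2d\Omega^2$, foliated by $\zeta=\text{const}$, we find
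\begin{equation}
Q=T=-\frac{2}{r^2}-\frac{2r_\zeta^2}{r^2}-\frac{4\alpha_\zeta r_\zeta}{\alpha r}\,.
\end{equation}
This scalar and the equations~\eqref{common} are those of the complex tetrad of~\cite{complex}, as listed in~\cite{Wu}. That branch is therefore realised locally by a real tetrad and by a real $f(Q)$ connection, once the symmetry requirement of~\cite{Wu} is dropped.

\subsubsection*{Inhomogeneous perfect fluids}

In the Stephani universes and in the McVittie spacetime~\cite{exact}, the comoving slices have $K=H(t)h$ and $R^{(3)}=R^{(3)}(t)$. The Einstein tensor has perfect fluid form with velocity $n$. By~\eqref{common} the same is true of $\E_{\mu\nu}$, for every $f$, with
\begin{equation}
Q=T=6H^2-R^{(3)}\,,\qquad 2\kappa\rho=12H^2f'-f\,,\qquad p=-\rho-\frac{\dot\rho}{3HN}\,.
\end{equation}
A generic Stephani universe has no Killing vectors.

For the McVittie metric, $N=(1-\mu)/(1+\mu)$ and $h=a^2(1+\mu)^4d\mathbf x^2$, with $\mu=m/(2a|\mathbf x|)$. Here $R^{(3)}=0$ and
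\begin{equation}
\frac{\partial\chi}{\partial\mu}=H\left[\frac{6}{(1+\mu)^2}+\frac{2(1+\mu^2)}{(1-\mu^2)^2}\right]\,.
\end{equation}
It thus solves both theories, with $Q=T=6H^2$, near every point with $0<\mu<1$ and $H\dot H\neq0$. The $f(T)$ realisation of~\cite{BFG} instead has $T=0$.

The obstruction in Result~\ref{R2} does occur. The Stephani metric
\begin{equation}
ds^2=\frac{-dt^2+d\mathbf x^2}{(t+|\mathbf x|^2)^2}\,,\qquad t>0\,,
\end{equation}
has $H=-1$, $X_0=6-24t$ and $\chi=2/(t+|\mathbf x|^2)$. It gives a regular perfect fluid solution of $f(T)$ gravity which has an $f(Q)$ partner near every point except those with $\mathbf x=0$.

\subsubsection*{Vacuum solutions}

Let $f$ be analytic with $f'f''\neq0$. Appendix~\ref{app:vac} shows that the vacuum equations of the common sector have local solutions depending on ten free functions of three variables, in Gaussian coordinates. The same construction gives eight for the Einstein equations, and in both cases four reflect the choice of coordinates. The previously known equivalences concern ordinary differential equations, whose solutions depend on finitely many constants.

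For spacelike leaves, the common equations follow from the Lagrangian $\phi\,[R^{(3)}-\sigma(K,K)]+U(\phi)$, where $\phi=f'(X)$ labels the leaves and $U=Xf'-f$. This belongs to the extended cuscuton family~\cite{ITK}, and McVittie solutions are familiar for cuscuton fields~\cite{Abdalla}. We do not use this identification, and the count above concerns local data rather than propagating modes.

\section{Non-vanishing second fundamental form $B\neq0$}\label{sec:nonzero}

\subsection{Non-degenerate level sets}

Consider a consistent $f(Q)$ geometry with $\det B\neq0$. Its third fundamental form $\III(U,V)=h(BU,BV)$ is a metric on each leaf. We show that Result~\ref{R1} reduces to a condition on this metric.

Given a connection $\bar D$, define $D'_UV=B^{-1}\bar D_U(BV)$. Then $\bar D$ preserves $h$ exactly when $D'$ preserves $\III$. The Codazzi equation~\eqref{codazzi} with $S=B$ says that $D'$ is torsion-free. So $D'$ must be the Levi-Civita connection of $\III$, which fixes $\bar D$ uniquely. The Gauss equation~\eqref{gauss} becomes
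\begin{equation}
R'(U,V)Y=\eps\big[\III(V,Y)U-\III(U,Y)V\big]\,.
\end{equation}
The remaining condition $C_i=0$ is automatic, because~\eqref{trcod} and~\eqref{consB} give $B_i{}^jC_j=0$. We have obtained the following test.

\begin{result}\label{R3}
A consistent $f(Q)$ geometry with $\det B\neq0$ has a local $f(T)$ partner if and only if $\III_{ij}=B_{ik}h^{kl}B_{lj}$ has constant sectional curvature $\eps$ on every leaf.
\end{result}

The open branch of~\cite{Jensko} has $B=\beta h$ with $\beta=\pm\sqrt{-k}/a$. Then $\III$ is the unit hyperbolic metric, which explains the equivalence found there.

\subsection{Spherical symmetry}\label{sec:sph}

Let the metric and the $f(Q)$ connection be invariant under $SO(3)$, with two-spheres as generic orbits. Rotations act as affine maps of the coincident gauge coordinates~\cite{Jensko}. This action has a fixed point, and the only four-dimensional real representation with such orbits is $\mathbf 1\oplus\mathbf 3$. We may therefore write $\xi=(\xi^0,\varrho\,\hat{\mathbf x})$ with $\hat{\mathbf x}$ on the unit sphere, as in the static case~\cite{BJ}.

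On a leaf, let $h=-\eps\,dl^2+r^2d\Omega^2$, with a prime denoting $d/dl$. We put
\begin{equation}
\begin{gathered}
B=\mathrm{diag}(b_1,b,b)\,,\qquad S=\mathrm{diag}(s_1,s,s)\,,\qquad \bar D_{\partial_l}\partial_l=\gamma\,\partial_l\,,\qquad \tau=\tau(\partial_l)\,,\\
\eta=r'/r\,,\qquad u=\varrho'/\varrho\,,\qquad \varrho\,\partial_\varrho=\eps r^2(q\,\partial_l+b\,n)\,.
\end{gathered}
\end{equation}
The angular components of~\eqref{GW} fix the coefficient of $n$ in the last expression and give $s=n(\varrho)/\varrho$. The components of $C$ are
\begin{equation}\label{Csph}
C(\partial_l,\partial_l)=\gamma\,\partial_l\,,\qquad C(\partial_l,\partial_A)=(u-\eta)\partial_A\,,\qquad C(\partial_A,\partial_B)=-\eps(q+\eta)h_{AB}\,\partial_l\,,
\end{equation}
where $A,B$ are angular indices. Hence $J^l=2\eps j$ with $j:=u-q-2\eta$. With $z:=s-b$, the conditions~\eqref{consA}, \eqref{consB} and~\eqref{Qform} become
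\begin{equation}\label{sph}
\begin{aligned}
s_1-b_1&=-2z\,,& \tau&=\gamma+2(u-\eta)\,,\\
b'&=\eta(b_1-b)\,,& j'&=(\tau-2\eta)j+(s_1-s)z\,.
\end{aligned}
\end{equation}

Suppose first that the leaves are spacelike and connected, and that each contains a regular centre. Appendix~\ref{app:sph} shows that $S=B$, $C=0$ and $\tau=0$ wherever $b\neq0$. There the Levi-Civita derivative $D$ itself obeys~\eqref{gauss} and~\eqref{codazzi}, so Result~\ref{R1} gives a partner. The appendix also shows that $B=0$ on any open set where $b=0$, and there Result~\ref{R2} applies.

Without a centre, the equivalence can fail. Take any static metric $ds^2=-\alpha^2d\tilde t^2+d\zeta^2+r^2d\Omega^2$ and a constant $\nu\neq0$, and set
\begin{equation}\label{static}
\xi^0=3\nu\tilde t+\int s\,d\zeta\,,\qquad \varrho=\exp\Big(\nu\tilde t+\int s\,d\zeta\Big)\,,\qquad s=\sqrt{\frac{\nu^2}{\alpha^2}+\frac2{r^2}}\,.
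\end{equation}
This connection is static, so it lies in the general family catalogued in~\cite{DFHK}. On the leaves $\zeta=\text{const}$ we have $\eps=1$, $\eta=0$ and $u=\nu/\alpha$. In the $(\xi^0,\varrho)$ plane, $\partial_l=u\,(3,\varrho)$ and $n=s\,(1,\varrho)$. Differentiating these along $l$ gives
\begin{equation}
\gamma=-\frac u2\,,\quad \tau=\frac{3u}2\,,\quad s_1=-\frac s2\,,\quad b_1=\frac{3u^2}{2s}\,,\quad b=\frac{3}{2sr^2}\,,\quad q=-\frac1{2ur^2}\,.
\end{equation}
These satisfy~\eqref{sph}, so the geometry is consistent. However, $B$ is non-degenerate and $\III=-b_1^2dl^2+r^2b^2d\Omega^2$ is the product of a line and a round sphere. By Result~\ref{R3}, there is no partner wherever $dQ\neq0$.

The family contains an exact vacuum solution of $f(Q)=Q^2$. With $\nu=1/2$, it is
\begin{equation}\label{vac}
\begin{gathered}
ds^2=-r^2d\tilde t^2+\tfrac94dr^2+r^2d\Omega^2\,,\qquad Q=\frac4{3r^2}\,,\\
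\xi^0=\tfrac32\tilde t+\tfrac94\ln r\,,\qquad \varrho=e^{\tilde t/2}r^{9/4}\,.
\end{gathered}
\end{equation}
Here $K=2h/(3r)$, $B=\mathrm{diag}(\frac14,1,1)/r$ and $n(Q)/Q=-4/(3r)$. The mixed $\tilde t\tilde t$, $rr$ and $\theta\theta$ components of $r^2\E/f'$ in~\eqref{common} are $-\frac59-\frac13+\frac89$, $\frac13-\frac13$ and $\frac49-\frac13-\frac19$, and all of them vanish. The two cases together give the following.

\begin{result}\label{R4}
A consistent, analytic, spherically symmetric $f(Q)$ geometry whose leaves are spacelike, connected and regularly centred has an $f(T)$ partner near every point of an open dense set. In general, consistency does not imply equivalence: the vacuum solution~\eqref{vac} is consistent and has no partner on any open set.
\end{result}

\subsection{Tensor perturbations}

Tensor modes on curved backgrounds have been derived for both theories~\cite{BDH,HH}. Our decomposition allows the direct comparison asked for in~\cite{Jensko}. Take the open branch $B=\beta h$ with $N=1$, and let $\delta h_{ij}=h_{ik}\mathsf h^k{}_j$ with $\mathsf h$ transverse and traceless. No scalar or vector can be formed linearly from $\mathsf h$, so $X$ is unperturbed and only the tangential part of $W$ changes.

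In $f(Q)$ gravity the connection has no tensor mode. Then $B_{ij}=\bar\nabla_in_j$ is unchanged, and $\delta B^i{}_j=-\beta\,\mathsf h^i{}_j$. In $f(T)$ gravity the tetrad vectors are multiplied by $1-\mathsf h/2$, while the tetrad components of $n$ are unchanged. This gives $\delta B^i{}_j=-\frac12\beta\,\mathsf h^i{}_j$. With $F=f'(X)$ and no anisotropic stress, Eq.~\eqref{common} yields
\begin{equation}
\ddot{\mathsf h}+\Big(3H+\frac{\dot F}F\Big)\dot{\mathsf h}+\frac{2k-\Delta}{a^2}\,\mathsf h+c\,\beta\frac{\dot F}F\,\mathsf h=0\,,\qquad c_{f(Q)}=2\,,\quad c_{f(T)}=1\,,
\end{equation}
where $\Delta$ is the comoving Laplacian. If $\dot F\neq0$, no non-zero tensor mode solves both equations. The equivalence on this branch therefore fails at linear order. On the branches~\eqref{FLRW}, by contrast, any analytic deformation which solves the common $B=0$ equations is shared at all orders, in the local sense of Result~\ref{R2}.

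\section{Conclusions}\label{sec:conc}

We have reduced the equivalence of $f(Q)$ and $f(T)$ gravity to the matching of one tensor on the level sets of the scalar. For $B=0$, the two theories share a sector which needs no symmetry and contains at least as many local vacuum solutions as General Relativity, counted by free functions. For non-degenerate $B$, the existence of an $f(T)$ partner is decided by the curvature of the third fundamental form.

These results address the questions raised in~\cite{Jensko}. Closed $f(T)$ cosmology has a real local $f(Q)$ counterpart. The equivalence extends to spherically symmetric cosmologies with a regular centre, but not to the tensor modes of the open branch. It also does not follow from the consistency conditions alone, and there are explicit counterexamples in both directions.

Our constructions are local, and those for $B=0$ assume analyticity. We have not treated null level sets. For $B$ of rank one or two we have only the general criterion of Result~\ref{R1}, and the same is true of the existence of $f(Q)$ partners when $B\neq0$. Finally, sharing a solution does not imply sharing its stability properties, so the known pathologies of these theories~\cite{Gomes} remain a separate question.

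\appendix

\section{Teleparallel scalars on a foliation}\label{app:scalar}

Write $L_a=L(e_a,\cdot)$ for a frame $e_a=(n,e_i)$ with dual frame $\vartheta^a$. Eq.~\eqref{ricci} says that $X=\vartheta^a([L_a,L_b]e^b)$. Assume that $B$ is symmetric and put $M=S-K$. By~\eqref{Lsplit}, the terms with both indices tangential give $X^{(3)}+\eps\sigma(M,A)$, where $X^{(3)}$ is the scalar built from $C$. The three-dimensional version of~\eqref{ricci}, combined with~\eqref{gauss}, gives
\begin{equation}\label{X3}
X^{(3)}=\eps\sigma(S,B)-R^{(3)}-D_iJ^i\,.
\end{equation}
The remaining terms are
\begin{equation}\label{mixed}
\vartheta^n\big([L_n,L_j]e^j\big)+\eps\,\vartheta^j\big([L_j,L_n]n\big)\,.
\end{equation}

For an $f(T)$ geometry obeying~\eqref{consT}, we have $M=-A$ and $J=\tilde C=0$. The two terms in~\eqref{mixed} are equal by antisymmetry. Now $L_je^j$ is parallel to $n$, so $\vartheta^n(L_nL_je^j)=0$. Also $\vartheta^n(L_jL_ne^j)$ is the contraction of $A$ with an antisymmetric matrix, and vanishes. Hence $T=-R^{(3)}+\eps\sigma(B,B)-\eps\sigma(A,A)=X_B$.

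For an $f(Q)$ geometry, we use $L_ne_j=L_jn$ and $L_nn=a_0n+Y_0$ to find
\begin{equation}
\begin{aligned}
\vartheta^n(L_nL_je^j)&=\tau\cdot\tilde C+\eps a_0\tr A\,,& \vartheta^n(L_jL_ne^j)&=\eps\tr(AM)+\tau\cdot\tau\,,\\
\vartheta^j(L_jL_nn)&=a_0\tr M+C\cdot Y_0\,,& \vartheta^j(L_nL_jn)&=\tr M^2+\tau\cdot Y_0\,.
\end{aligned}
\end{equation}
Since $A+M=Z$, the conditions~\eqref{consA} remove $a_0$ and $Y_0$, and~\eqref{mixed} equals $\tau\cdot J-\eps\tr(ZM)$. As $Z$ is traceless,
\begin{equation}
\sigma(S,B)=\sigma(B,B)-\tr(ZB)\,,\qquad \sigma(M,A)=-\sigma(A,A)-\tr(ZA)\,.
\end{equation}
Adding all contributions and using $B+A+M=S$ gives~\eqref{Qform}.

\section{Local existence for $B=0$}

We use the Cauchy--Kovalevskaya theorem in its standard form. Suppose that an analytic system is solved for the highest derivative of each unknown along one coordinate, and that the right-hand sides contain no derivative of that unknown of higher total order. Then analytic Cauchy data determine a unique local analytic solution.

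\subsection{Divergence-free triads}\label{app:triad}

Choose leaf coordinates $x^i$ which are orthonormal at the base point. Choose a reference orthonormal triad $E_a$ with $E_2\propto\partial_2$ and $E_1\in\mathrm{span}(\partial_1,\partial_2)$. The unknown triad is a rotation of $E_a$, or a Lorentz transformation if the leaves are timelike, with three parameters $\theta$. Let $\bar D$ be the flat connection which makes it parallel.

In the reference triad, write $C^b{}_{ac}=\varepsilon^b{}_{cd}\,\omega_a{}^d$. For each $a$, the row $\omega_a{}^d$ depends only on $\theta$ and $E_a(\theta)$, and is an invertible affine function of $E_a(\theta)$. Up to signs,
\begin{equation}
C_1=\omega_{23}-\omega_{32}\,,\quad C_2=\omega_{31}-\omega_{13}\,,\quad C_3=\omega_{12}-\omega_{21}\,,\quad X^{(3)}=\sigma(\omega,\omega)\,.
\end{equation}
The last expression is affine in $\omega_3{}^3$, with coefficient $2(\omega_1{}^1+\omega_2{}^2)$.

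On $x^3=0$, first solve
\begin{equation}
\omega_{12}=\omega_{21}\,,\qquad \omega_1{}^1=1-\omega_2{}^2\,,\qquad \omega_{13}=0\,.
\end{equation}
This is a Cauchy--Kovalevskaya system for $\partial_1\theta$, with $t$ as a further variable. Using its solution as data, solve
\begin{equation}
C_1=C_2=0\,,\qquad X^{(3)}=-R^{(3)}\,.
\end{equation}
Near $x^3=0$ these equations determine $\omega_3{}^d$, and hence $\partial_3\theta$, so the theorem applies again.

It remains to show that $C_3=0$. Since $\bar D$ is flat and $J^i=-2C^i$, Eq.~\eqref{ricci} gives $2D_iC^i=R^{(3)}+X^{(3)}=0$. This is a linear homogeneous ordinary differential equation for $C_3$ along $E_3$. The initial value is zero, so $C_3$ vanishes.

\subsection{Coincident gauge coordinates}\label{app:coords}

Place the base point at $x^1=1$, $x^3=0$. On $x^3=0$ take the data
\begin{equation}
y^1=\varphi(x^1)\,,\qquad y^3=0\,,\qquad \partial_3y^1=0\,,\qquad \partial_3y^3=1/\varphi'(x^1)\,,
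\end{equation}
where $\varphi(1)=\varphi'(1)=1$ and $\varphi''(1)=c$. They satisfy the first equation in~\eqref{two}, so we may replace that equation by its $x^3$ derivative. The new equation is affine in $\partial_3^2y^1$ and $\partial_3^2y^3$, with coefficients $0$ and $1$ at the base point.

The connection is $\bar\Gamma^\lambda_{\mu\nu}=(\partial x^\lambda/\partial\xi^\sigma)\partial_\mu\partial_\nu\xi^\sigma$. For both~\eqref{xi1} and~\eqref{xi2}, the derivatives $\partial_3^2y^1$ and $\partial_3^2y^3$ enter $L$ only through a term $V^\lambda\delta^3_\mu\delta^3_\nu$. At the base point $V=(\partial_3^2y^1)\partial_1+(\partial_3^2y^3)\partial_3$. The contribution to $Q$ quadratic in $V$ is $g^{33}(V^3)^2-g^{33}(V^3)^2=0$. So $Q$ is also affine in these two derivatives. By~\eqref{ricci}, the coefficient of $\partial_3^2y^1$ at the base point is
\begin{equation}\label{coef}
g^{33}L_1-2g^{3\mu}L^3{}_{\mu1}\,.
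\end{equation}
The constant $c$ shifts $L^1{}_{11}$ by $c$ and $L^3{}_{31}$ by $-c$, leaving the trace $L_1$ unchanged. It therefore shifts~\eqref{coef} by $2cg^{33}$, and we choose it so that~\eqref{coef} is non-zero.

The two equations can now be solved for $\partial_3^2y^1$ and $\partial_3^2y^3$, and the theorem gives a solution of~\eqref{two}. The map $x\mapsto\xi$ is invertible near the base point, since $w\neq0$ there.

\subsection{Admissible foliations}\label{app:fol}

Given a metric, we solve $X_0=t$ for the function $t$, using the second form in~\eqref{X0}. Let $m$ be the projection of $dx^3$ onto the leaves. The derivative $\partial_3^2t$ enters $K$ only through $\eps N\,m\otimes m\,\partial_3^2t$. Since $\sigma(m\otimes m,m\otimes m)=0$, the scalar $\sigma(K,K)$ is affine in $\partial_3^2t$. Its coefficient is proportional to
\begin{equation}\label{nonchar}
\sigma(K,m\otimes m)=|m|^2\tr K-K(m,m)\,.
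\end{equation}
Choose data on $x^3=0$ for which $dt$ and $dx^3$ are non-null and orthogonal at the base point. Then~\eqref{nonchar} is proportional to the trace of $K$ on the plane orthogonal to both. It can be made non-zero through the tangential second derivatives of the data, and the theorem applies.

\subsection{Vacuum solutions}\label{app:vac}

Use $X$ itself as the label $t$, and let $\E_{\mu\nu}$ be~\eqref{common} with $B=0$. The unknowns are $g$ and $t$, and we need $\E_{\mu\nu}=0$ and $X_0=t$. The $nn$ component of~\eqref{common} and Eq.~\eqref{X0} give the identity
\begin{equation}\label{ident}
X_0-t=\frac{2\eps\,\E_{nn}}{f'}-2\eps\Big[\sigma(K,K)+\frac{\eps f}{2f'}\Big]\,.
\end{equation}

Take Gaussian coordinates based on a non-null hypersurface $x^3=0$ transverse to the leaves. In this subsection $a,b$ label the other three coordinates. Impose the seven equations
\begin{equation}\label{evol}
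\sigma(K,K)=-\frac{\eps f}{2f'}\,,\qquad \E_{ab}-\tfrac12g_{ab}\,\E^\lambda{}_\lambda=0\,.
\end{equation}
Where~\eqref{nonchar} is non-zero, the first determines $\partial_3^2t$ and the others determine $\partial_3^2g_{ab}$. The theorem therefore gives a solution for any such data.

By~\eqref{div} and~\eqref{ident}, this solution obeys $\nabla^\mu\E_{\mu\nu}=\eps(f''/f')\,\E_{nn}\,\partial_\nu t$. Also $\E_{ab}=-g_{ab}\E^3{}_3$ by~\eqref{evol}. We thus have a linear homogeneous Cauchy--Kovalevskaya system for $\E_{3\mu}$. If these four components vanish initially, then $\E_{\mu\nu}=0$ throughout, and~\eqref{ident} gives $X_0=t$.

The constraints $\E_{3\mu}=0$ involve only the data. Indeed, $\partial_3^2t$ enters $W$ through $|m|^2h-m\otimes m$, which annihilates $dx^3$. They are the Einstein constraints, with sources of first order in $g_{ab}$ and algebraic in $\partial_3g_{ab}$.

Take $x^2$ with $g^{22}\neq0$. Write $g_{ab}=e^{2\lambda}\hat g_{ab}$ with $|\det\hat g|=1$, and let $\pi^{ab}$ be the usual momentum of the hypersurface. The constraints can be solved for $\partial_2^2\lambda$ and $\partial_2\pi^{2a}$, so the theorem applies once more. The free data are five functions in $\hat g_{ab}$, the other three components of $\pi^{ab}$, and $t$ and $\partial_3t$. They are subject only to open conditions, including that~\eqref{nonchar} be non-zero. This gives the ten functions quoted in Section~\ref{sec:zero}.

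\section{Spherical leaves with a regular centre}\label{app:sph}

In the notation of Section~\ref{sec:sph}, Eq.~\eqref{GW} gives $\bar\nabla_l\partial_l=\gamma\partial_l+b_1n$ and $\bar\nabla_ln=s_1\partial_l+\tau n$. Both $d\varrho$ and $\partial_\varrho$ are parallel along $l$, and $d\varrho(\partial_\varrho)=1$. Therefore
\begin{align}
u'&=(\gamma-u)u+b_1s\,,& s'&=(s_1-s)u+\tau s\,,\label{flat1}\\
q'&=(u-\gamma-2\eta)q-s_1b\,,& b'&=(u-\tau-2\eta)b-b_1q\,,\label{flat2}
\end{align}
and $\eps r^2(qu+bs)=1$.

Twice the expression for $b'$ in~\eqref{sph}, minus that in~\eqref{flat2}, gives $b'=b_1(2\eta+q)-(u-\tau)b$. Subtracting this from $s'$ and using $s_1=b_1-2z$, we obtain a linear homogeneous system,
\begin{equation}
z'=(\tau-3u)z+b_1j\,,\qquad j'=(\tau-2\eta)j+(s_1-s)z\,.
\end{equation}

Let $\eps=-1$ and let $l=0$ be a regular centre. There $Z$ is an isotropic traceless tensor and $J$ is an isotropic vector, so $z=j=0$. For small $l>0$, the functions $\tau$, $b_1$, $s_1$, $s$ and $u-\eta$ are bounded, while $\eta\sim1/l$ is positive. Hence $(z^2+j^2)'\leq c\,(z^2+j^2)$ for some constant $c$. Gr\"onwall's inequality gives $z=j=0$ near the centre, and uniqueness for the linear system extends this to the whole leaf. In particular, $S=B$.

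Now put $v=u-\eta=q+\eta$. Adding the equations for $u'$ and $q'$, equating the two expressions for $b'$, and using the normalisation, we find respectively
\begin{equation}\label{vb}
v'=\eta(\tau-4v)\,,\qquad b_1v+(\tau-v)b=0\,,\qquad r'^2=1+r^2(v^2+b^2)\,.
\end{equation}
The first two relations and $b'=\eta(b_1-b)$ imply $(r^4bv)'=0$. Since $b$ and $v$ are bounded at the centre, $bv=0$ on the leaf.

Where $b\neq0$, we have $v=0$. Then~\eqref{vb} gives $\tau=0$, Eq.~\eqref{sph} gives $\gamma=0$, and~\eqref{Csph} gives $C=0$. On an open set where $b=0$, Eq.~\eqref{sph} gives $\eta b_1=0$. The last relation in~\eqref{vb} shows that $\eta\neq0$, so $B=0$ there.

\end{document}
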